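\documentclass[11pt]{amsart}

\usepackage{latexsym}
\usepackage{amsfonts}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{co}[defi]{Corollary}
\newtheorem{re}[defi]{Remark}

\title[Exotic models and the class of the diagonal]
{Exotic models of affine manifolds and the class of the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14R10, 32Q28}

\begin{document}

\begin{abstract}
We give a short proof of Jelonek's theorem that the cylinder over a
non-rational smooth affine curve has uncountably many exotic models.
It rests on one Chern class, evaluated on a product of two loops.
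The conclusion holds also for the product of the cylinder with an
arbitrary smooth affine variety.
\end{abstract}

\maketitle

\section{Introduction.}

How many structures of affine variety can one complex manifold carry?
Following Jelonek \cite{jel}, by an \emph{exotic model} of a smooth
complex affine variety $X$ we mean a smooth affine variety which is
biholomorphic, but not isomorphic, to $X$.

Exotic models occur among Danielewski surfaces \cite{f-m} and among
threefolds \cite{dmp}, \cite{d-f}. Jelonek \cite[Theorem 1.1]{jel}
proved that $V\times\C$ has uncountably many of them if $V$ is a
non-rational smooth affine curve. For a smooth affine variety $Z$
which is not $\C$-uniruled, he also showed that $V\times\C\times Z$
has an exotic model, and that it has uncountably many if in addition
$\Aut(V\times Z)$ is at most countable. His models are total spaces of
line bundles. He separates them by a rigidity theorem: over a base
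which is not $\C$-uniruled, the total space determines the bundle up
to an automorphism of the base. He then counts the orbits of the
automorphism group on the Picard group.

Here we keep Jelonek's models, but we never compare two of them.
The line bundles $\OO(p)$, $p\in V$, form a single family, the line
bundle of the diagonal of $V\times V$. If they gave only countably
many models, the family of models would become a product after a
covering, and the class of the diagonal would vanish there. Two loops
on $V$ which cross once show that it does not. No rigidity theorem is
needed, nor any information on automorphism groups or on the size of
the Picard group. In particular both assumptions on $Z$ disappear:

\begin{theo}\label{main}
If $V$ is a smooth affine curve which is not rational, then

(i) there are uncountably many pairwise non-isomorphic exotic models
of $V\times\C$;

(ii) the same is true of $V\times\C\times Z$, for every smooth affine
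variety $Z$.
\end{theo}

Corollary 1.2 of \cite{jel} is now a special case:

\begin{co}
If at least one of the smooth affine curves $\Gamma_1,\dots,\Gamma_r$
is not rational, then $\C\times\Gamma_1\times\dots\times\Gamma_r$ has
uncountably many exotic models. Thus Stein manifolds with uncountably
many structures of affine variety occur in all dimensions $d\ge2$.
\end{co}

The same argument applies to surfaces:

\begin{theo}\label{second}
If a smooth affine surface $V$ has a smooth completion carrying a
non-zero holomorphic $2$-form, then

(i) there are uncountably many pairwise non-isomorphic exotic models
of $V\times\C^2$;

(ii) the same is true of $V\times\C^2\times Z$, for every smooth
affine variety $Z$.
\end{theo}

\begin{re}
{\rm This contains \cite[Theorem 1.3]{jel}, where infinitely many
models are obtained in case (i), and in case (ii) if $Z$ is not
$\C$-uniruled and $\Aut(V\times Z)$ is finite. The proof given there
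uses the theorems of Mumford and Roitman on zero-cycles and the
finiteness of $\Aut(V)$. We use none of these.}
\end{re}

\section{Exotic models}

Varieties are complex and irreducible, and a point counts as a variety.
Homology and cohomology have rational coefficients unless others are
indicated. A vector bundle and its total space are denoted by the same
letter. The total space of an algebraic vector bundle on a smooth
affine variety is again smooth and affine.

We begin with a standard spreading argument. It is a variant of the
Generic Equivalence Theorem of Kraft and Russell \cite{k-r}, and the
proof follows theirs.

\begin{lem}\label{spread}
Let $\XX\to S$ be a morphism of affine varieties whose fibres fall into
at most countably many isomorphism classes. Then there are a smooth
affine dense open set $U\subset S$, a connected finite unramified
covering $f:U'\to U$ and a fibre $W$ such that
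$U'\times_S\XX\cong U'\times W$.
\end{lem}

\begin{proof}
Choose a countable algebraically closed field $k\subset\C$ over which
the morphism $\XX\to S$ and a representative of each class are defined.
As $\C$ has infinite transcendence degree over $k$, we can embed $k[S]$
in $\C$ over $k$. This embedding is a point of $S$. The fibre over it
is isomorphic to one of the representatives, say $W$. In other words,
for $R=\C$ there is an isomorphism of $R$-algebras
$$k[\XX]\otimes_{k[S]}R\ \cong\ k[W]\otimes_kR.$$
This isomorphism, its inverse and the identities which verify them
involve only finitely many coefficients. Hence it exists already for
some finitely generated $k[S]$-subalgebra $R\subset\C$. The variety
$S'=\Spec(R\otimes_k\C)$ dominates $S$, and
$S'\times_S\XX\cong S'\times W$ over $S'$. Replacing $S'$ by the
closure of a closed point of the generic fibre of $S'\to S$, we make
this map generically finite. It is then a finite unramified covering
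over a suitable $U$.
\end{proof}

By the Whitney formula, the characteristic classes $s_1=c_1$ and
$s_2=c_1^2-2c_2$ are additive on direct sums of complex vector bundles.
Theorem \ref{main} needs only $s_1=c_1$. The next lemma disposes of the
factor $Z$. (Characteristic classes of total spaces are a familiar
tool. See \cite{b-k} for their K\"unneth components in Riemannian
geometry, and \cite[Section 6]{li}, where the canonical bundle detects
an exotic model.)

\begin{lem}\label{cancel}
Let $B,Z$ be smooth affine varieties, let $\mathbf F$ be an algebraic
vector bundle of rank $r$ on $B$, and let $d\in\{1,2\}$. If $s_d(TB)=0$
and $\mathbf F\times Z$ is biholomorphic to $B\times\C^r\times Z$, then
$s_d(\mathbf F)=0$.
\end{lem}

\begin{proof}
Put $e=s_d(\mathbf F)$ and $c=s_d(TZ)$, and let $n\ge1$ be the least
integer with $c^n=0$. The manifold $\mathbf F\times Z$ deformation
retracts onto $B\times Z$, where its tangent bundle is
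$TB\oplus\mathbf F\oplus TZ$. So the class $s_d$ of its tangent bundle
is $e+c$. For $B\times\C^r\times Z$ the corresponding class is $c$.
A biholomorphism carries one class to the other, hence $(e+c)^n=0$.
The K\"unneth component of $(e+c)^n$ in
$H^{2d}(B)\otimes H^{2d(n-1)}(Z)$ is $n\,e\otimes c^{n-1}$. Since
$c^{n-1}\ne0$, we get $e=0$.
\end{proof}

The only analytic fact needed for curves is classical:

\begin{theo}[{\cite[Theorem 30.3]{for}}]\label{triv}
Holomorphic line bundles on a non-compact Riemann surface are
holomorphically trivial.
\end{theo}

We can now prove Theorem \ref{main}. Its part (i) is the case where $Z$
is a point.

\begin{theo}\label{curve}
For every non-rational smooth affine curve $V$ and every smooth affine
variety $Z$, the variety $V\times\C\times Z$ has uncountably many
pairwise non-isomorphic exotic models.
\end{theo}

\begin{proof}
Let $\mathbf L=\OO(\Delta)$ be the line bundle of the diagonal
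$\Delta\subset V\times V$, and map $\mathbf L\times Z$ to the first
factor $V$. The fibre over $p$ is the smooth affine variety
$\OO(p)\times Z$. By Theorem \ref{triv} it is biholomorphic to
$V\times\C\times Z$. So it is enough to show that these fibres fall
into uncountably many isomorphism classes.

Suppose that they do not. Take $f:U'\to U\subset V$ and $W$ as in Lemma
\ref{spread}, and put $\mathbf L'=(f\times\mathrm{id})^*\mathbf L$, a
line bundle on $B=U'\times V$. Then $\mathbf L'\times Z\cong U'\times W$
is biholomorphic to $B\times\C\times Z$. The bundle $TB$ is trivial by
Theorem \ref{triv}, so Lemma \ref{cancel} gives $c_1(\mathbf L')=0$.

On the other hand, $U$ is a compact Riemann surface of positive genus
with finitely many points removed. It therefore contains simple loops
$\alpha,\beta$ which meet in exactly one point, transversally. The
torus $\alpha\times\beta$ then meets $\Delta$ in exactly one point,
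transversally. As the covering $f$ is finite, some multiple $m\alpha$,
$m\ge1$, lifts to a loop $\alpha'$ in $U'$. Hence
$$\langle c_1(\mathbf L'),\alpha'\times\beta\rangle
=m\,\langle c_1(\mathbf L),\alpha\times\beta\rangle
=m\,\Delta\cdot(\alpha\times\beta)=\pm m\ne0,$$
a contradiction.
\end{proof}

\begin{co}
If at least one of the smooth affine curves $\Gamma_1,\dots,\Gamma_r$
is not rational, then $\C\times\Gamma_1\times\dots\times\Gamma_r$ has
uncountably many exotic models. Thus Stein manifolds with uncountably
many structures of affine variety occur in all dimensions $d\ge2$.
\end{co}

\begin{proof}
Take for $V$ a non-rational $\Gamma_i$, and for $Z$ the product of the
other curves.
\end{proof}

\begin{re}
{\rm The idea of spreading out a generic point and then testing the
class of the diagonal goes back to Bloch's proof of Mumford's theorem
on zero-cycles (see \cite{blo}, \cite{b-s}). Our argument counts the
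models. Unlike the rigidity theorem \cite[Theorem 2.2]{jel}, it does
not decide whether two given ones are isomorphic.}
\end{re}

The rest of the note concerns surfaces. We need substitutes for the
bundle $\OO(\Delta)$, for Theorem \ref{triv} and for the two loops.
The first is given by Serre's construction \cite{se}.

\begin{lem}\label{serre}
Let $V$ be a smooth affine surface, let $S\subset V$ be an affine dense
open set with trivial tangent bundle, and put
$\Delta=\{(p,p):p\in S\}$. On $S\times V$ there is an algebraic vector
bundle $\mathbf F$ of rank $2$ with trivial determinant, such that
$c_2(\mathbf F)$ is the class of $\Delta$.
\end{lem}

\begin{proof}
Let $I\subset A=\C[S\times V]$ be the ideal of $\Delta$. Since $\Delta$
is smooth of codimension $2$ with trivial normal bundle, we have
$$\Ext^1_A(I,A)\cong\Ext^2_A(A/I,A)\cong
\Hom\big(\wedge^2(I/I^2),A/I\big)\cong A/I.$$
A generator defines an extension $0\to A\to F\to I\to0$. Away from
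$\Delta$ it splits locally. Near a point of $\Delta$ it is, up to a
unit, the Koszul resolution of $I$. So $F$ is the module of sections of
a bundle $\mathbf F$ of rank $2$, and the image of $1\in A$ is a
section vanishing transversally, exactly along $\Delta$. This gives
$c_2(\mathbf F)$. The determinant of $\mathbf F$ is trivial outside
$\Delta$, hence trivial, because $\Delta$ has codimension $2$.
\end{proof}

The second substitute is used in \cite{jel} as well.

\begin{lem}\label{oka}
An algebraic vector bundle of rank $2$ with trivial determinant on a
smooth affine surface is holomorphically trivial.
\end{lem}

\begin{proof}
The surface is homotopy equivalent to a CW complex of dimension at most
$2$ \cite[Theorem 7.2]{mil}. The group $SL_2(\C)$ is connected and
simply connected, so the bundle is topologically trivial. By Grauert's
theorem \cite{gra}, a topologically trivial holomorphic vector bundle
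on a Stein manifold is holomorphically trivial.
\end{proof}

The loops are replaced by two-dimensional cycles.

\begin{lem}\label{cycles}
Let $\overline V$ be a smooth complete surface with a holomorphic
$2$-form $\omega\ne0$. For every Zariski dense open set
$U\subset\overline V$ there are classes $\alpha,\beta\in H_2(U)$ with
intersection number $\alpha\cdot\beta\ne0$.
\end{lem}

\begin{proof}
Put $D=\overline V\setminus U$. The space $H_2(D)$ is spanned by the
irreducible curves in $D$, and the closed forms
$\omega,\overline\omega$ vanish on each of them. By the exact sequence
$$H^2_c(U,\C)\to H^2(\overline V,\C)\to H^2(D,\C),$$
their classes come from some $a,b\in H^2_c(U,\C)$. We have
$\int_Ua\cup b=\int_{\overline V}\omega\wedge\overline\omega\ne0$.
By Poincar\'e duality the intersection form is non-zero on
$H_2(U)\otimes\C$, and therefore on $H_2(U)$.
\end{proof}

Theorem \ref{second} now follows by the same three steps as before.

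\begin{theo}
Let $V$ be a smooth affine surface with a smooth completion carrying a
non-zero holomorphic $2$-form. For every smooth affine variety $Z$, the
variety $V\times\C^2\times Z$ has uncountably many pairwise
non-isomorphic exotic models.
\end{theo}

\begin{proof}
Take $S$ and $\mathbf F$ as in Lemma \ref{serre}. By Lemma \ref{oka},
the fibres of $\mathbf F\times Z\to S$ are smooth affine varieties
biholomorphic to $V\times\C^2\times Z$.

Suppose that they fall into at most countably many isomorphism classes.
Take $f:U'\to U\subset S$ as in Lemma \ref{spread}, and put
$\mathbf F'=(f\times\mathrm{id})^*\mathbf F$ on $B=U'\times V$. Then
$\mathbf F'\times Z$ is biholomorphic to $B\times\C^2\times Z$. Since
$U'$ and $V$ are connected non-compact real $4$-manifolds, we have
$H^4(U')=H^4(V)=0$, and so $s_2(TB)=0$ by additivity. Lemma
\ref{cancel} gives $-2c_2(\mathbf F')=s_2(\mathbf F')=0$.

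Now take $\alpha,\beta\in H_2(U)$ as in Lemma \ref{cycles}. A finite
covering is surjective on rational homology, so $\alpha=f_*\alpha'$ for
some $\alpha'\in H_2(U')$. Hence
$$\langle c_2(\mathbf F'),\alpha'\times\beta\rangle
=\langle c_2(\mathbf F),\alpha\times\beta\rangle
=\Delta\cdot(\alpha\times\beta)=\pm\,\alpha\cdot\beta\ne0,$$
a contradiction.
\end{proof}

\end{document}
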